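# A short proof of the Wade–Xu limit theorem for convex hulls of random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wade and Xu found the scaling limits of the convex hull of a planar random walk, with and without drift. They deduced non-Gaussian limit laws and mean and variance asymptotics for its perimeter and area. We prove these results directly from the ordinary central limit theorem, using two short lemmas. The proof needs only a finite second moment, which is optimal. The original proof needs more than four moments for the variance of the area.

## 1. The theorem

Let $Z,Z_1,Z_2,\dots$ be i.i.d. vectors in $\mathbb R^2$ with mean $\mu$ and covariance matrix $\Sigma$. Put $S_0=0$ and $S_n=Z_1+\dots+Z_n$. Let $H_n$ be the convex hull of $S_0,\dots,S_n$, with perimeter $L_n$ and area $A_n$. The perimeter of a segment is twice its length.

If $\mu\ne0$, let $e=\mu/|\mu|$, let $e^\perp$ be $e$ rotated by $\pi/2$, and put $\sigma_\perp^2=\operatorname{Var}(Z\cdot e^\perp)$.

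Let $b$ and $w$ be standard Brownian motions in $\mathbb R^2$ and $\mathbb R$, and set
$$H=\operatorname{hull}\{b(t):0\le t\le1\},\qquad \tilde H=\operatorname{hull}\{(t,w(t)):0\le t\le1\}.$$
Write $a$ and $\tilde a$ for their areas, and $\ell_\Sigma$ for the perimeter of $\Sigma^{1/2}H$. The arrow $\Rightarrow$ denotes weak convergence of compact convex sets in the Hausdorff metric.

**Theorem.** *Assume $\mathbb E|Z|^2<\infty$.*

**(a)** *If $\mu=0$, then $n^{-1/2}H_n\Rightarrow\Sigma^{1/2}H$. If $\mu\neq0$ and $\sigma_\perp>0$, then*
$$\psi_n(H_n)\Rightarrow\tilde H,\qquad\text{where }\ \psi_n(x)=\Big(\frac{x\cdot e}{n|\mu|},\ \frac{x\cdot e^\perp}{\sigma_\perp\sqrt n}\Big).$$

**(b)** *The following limits hold in distribution. In each case the mean and variance converge to those of the limit, which are finite.*
$$\mu=0:\quad \frac{L_n}{\sqrt n}\to\ell_\Sigma,\quad \frac{A_n}{n}\to a\sqrt{\det\Sigma};\qquad\qquad \mu\ne0:\quad \frac{A_n}{n^{3/2}}\to|\mu|\sigma_\perp\tilde a .$$

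**(c)** *The variables $a$, $\tilde a$ and, if $\Sigma\neq0$, $\ell_\Sigma$ have positive variance and are not Gaussian.*

**(d)** *The means are $\mathbb E\ell_\Sigma=4\,\mathbb E|\Sigma^{1/2}b(1)|$, $\ \mathbb Ea=\pi/2$ and $\ \mathbb E\tilde a=\sqrt{2\pi}/3$.*

### Previous work

Under stronger moment assumptions, the theorem is due to Wade and Xu [11, Theorems 2.5 and 2.7, their corollaries, and §3]. They assume $\mathbb E|Z|^p<\infty$ for some $p>4$ for both limits of $\operatorname{Var}A_n$. They assume some $p>2$ for $\operatorname{Var}L_n$, and for $\mathbb EA_n$ with drift. The zero-drift means go back to Spitzer and Widom [10], Barndorff-Nielsen and Baxter [1], and El Bachir [4].

The later treatments known to me are Xu's thesis [12], the higher-dimensional version of Lo, McRedmond and Wallace [5], and the extension to stable walks by Cygan, Sandrić and Šebek [3]. All deduce (a) from a functional limit theorem and the continuity of the hull map. The variance asymptotics in [3] again assume more than two moments.

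### What is new

The proof replaces the separate tools of [11] as follows.

| Step | In [11] | Here |
|---|---|---|
| Convergence of hulls | Donsker's theorem, plus a functional strong law when $\mu\ne0$ | One coupling (Lemma 1), proved in full |
| Uniform integrability | Extra moments; Marcinkiewicz–Zygmund and Rosenthal inequalities | The same coupling and a telescoping sum (Lemma 2) |
| Positive variances | Exact means; small-ball and Gaussian tail estimates | The hull contains a triangle |
| Values of the means | Combinatorial identities of [1, 10]; asymptotics of the resulting sums | The reflection principle |

The main new ingredient is Lemma 2, which shows that the area is as integrable as the diameter, although it scales like the diameter squared. As far as I know, this lemma is new, and so is the full statement of (b) under a second moment alone. Molchanov and Wespi [7] proved the related fact that $\mathbb E|Z|^p<\infty$ implies $\mathbb EA_n^p<\infty$ for each fixed $n$, also by splitting the path.

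Lemma 1 is a known form of the invariance principle. The idea of coupling blocks is classical; see Major [6] and Philipp [9]. If Donsker's theorem is taken as given, the existing proofs of (a) alone are already short. Lemma 1 removes that input, and it also supplies the moment estimate needed for (b).

Parts (a)–(c) use the following textbook facts:

- the central limit theorem and Skorokhod's almost sure representation, both in $\mathbb R^2$;
- Doob's inequality $\|\sup_{t\le T}|M_t|\|_2\le2\|M_T\|_2$ for martingales, where $\|\cdot\|_2$ is the $L^2(\mathbb P)$ norm;
- convergence in law together with uniform integrability implies convergence of means;
- area and perimeter are monotone and Hausdorff-continuous on compact convex sets.

## 2. Two lemmas

Let $B(t)=\mu t+\Sigma^{1/2}b(t)$.

**Lemma 1.** *For each $n$, the walk and $B$ can be coupled so that $\Delta_n=\sup_{0\le t\le n}|S_{\lfloor t\rfloor}-B(t)|$ satisfies $\|\Delta_n\|_2=o(\sqrt n)$.*

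*Proof.* The coupling may depend on $n$. So it suffices to find, for each $\varepsilon>0$, a coupling with $\|\Delta_n\|_2\le3\varepsilon\sqrt n$ for all large $n$.

By the central limit theorem and Skorokhod's representation, there are copies $\xi_m$ of $(S_m-m\mu)/\sqrt m$ that converge almost surely to some $G\sim N(0,\Sigma)$. Since $\mathbb E|\xi_m|^2=\mathbb E|G|^2$, the parallelogram law and Fatou's lemma give
$$0\le \mathbb E|\xi_m-G|^2=4\,\mathbb E|G|^2-\mathbb E|\xi_m+G|^2\longrightarrow0 .$$
We can therefore fix $m$ and a coupling of $S_m$ with $B(m)$ such that $\mathbb E|S_m-B(m)|^2\le\varepsilon^2m$. Sample each of the two paths on $[0,m]$ from its conditional law given its endpoint. Then concatenate independent copies of this pair of paths. This couples the whole walk with $B$.

Put $Y(t)=S_{\lfloor t\rfloor}-B(t)$ and $\eta_j=\sup_{0\le t\le m}|Y(jm+t)-Y(jm)|$. Then
$$\Delta_n\le\max_{0\le j\le n/m}|Y(jm)|+\max_{0\le j\le n/m}\eta_j .$$
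The sequence $(Y(jm))_j$ is a centred random walk whose steps have second moment at most $\varepsilon^2m$. By Doob's inequality, the first maximum has $L^2$ norm at most $2\varepsilon\sqrt n$. The $\eta_j$ are identically distributed and square integrable, so
$$\mathbb E\max_{0\le j\le n/m}\eta_j^2\le\sqrt n+(n+1)\,\mathbb E[\eta_0^2;\ \eta_0^2>\sqrt n]=o(n).\qquad\square$$

**Lemma 2.** *Let $x_0=0,x_1,\dots,x_n$ be random points of $\mathbb R^2$ with independent increments. Let $A$ and $D$ be the area and diameter of their convex hull, and suppose $\mathbb ED^2<\infty$. Then for every $c\ge0$,*
$$\mathbb E[A^2;\ A>4c^2]\le32\,\mathbb E[D^2]\ \mathbb E[D^2;\ D>c].$$

*Proof.* Let $U_k=\operatorname{diam}\{x_0,\dots,x_k\}$ and $V_k=\operatorname{diam}\{x_k,\dots,x_n\}$ be the diameters of the past and the future at time $k$. We claim that
$$A\le4\max_kU_kV_k.\tag{1}$$
Let $x_i$ be a point farthest from $0$, at distance $r$; we may assume $r>0$. Let $x_j$ be a point farthest from the line $\mathbb Rx_i$, at distance $s$. The hull lies in a $2r\times2s$ rectangle, so $A\le4rs=4|\det(x_i,x_j)|$. With $k=\min(i,j)$ and $l=\max(i,j)$,
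$$|\det(x_i,x_j)|=|\det(x_k,x_l-x_k)|\le U_kV_k .$$
This proves (1).

Now let $f,g\ge0$ be nondecreasing functions with $f(0)=0$. Since $U_k$ increases from $0$ to $D$ and $V_k$ decreases,
$$\max_kf(U_k)g(V_k)\le\sum_{j=1}^n\big(f(U_j)-f(U_{j-1})\big)\,g(V_j).$$
Indeed, all terms are nonnegative, and those with $j\le k$ already sum to at least $f(U_k)g(V_k)$. In the $j$th term, the first factor depends on the first $j$ increments and the second on the remaining ones. The factors are thus independent. Since $\mathbb Eg(V_j)\le\mathbb Eg(D)$, taking expectations and telescoping gives
$$\mathbb E\max_kf(U_k)g(V_k)\le\mathbb Ef(D)\ \mathbb Eg(D).\tag{2}$$

If $A>4c^2$, a maximising index in (1) has $U_k>c$ or $V_k>c$. Hence, with $q(u)=u^2\mathbf 1\{u>c\}$,
$$A^2\mathbf 1\{A>4c^2\}\le16\max_kq(U_k)V_k^2+16\max_kU_k^2\,q(V_k).$$
Apply (2) to each term. $\square$

## 3. Proof of (a), (b) and (c)

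**(a)** Use the coupling of Lemma 1. For every $n$, the process $W(t)=n^{-1/2}(B(nt)-nt\mu)$ has the law of $\Sigma^{1/2}b$. Define a linear map $T_n$ and a path $X$ on $[0,1]$ by
$$\begin{aligned}
\mu=0:&\qquad T_nx=x/\sqrt n, & X(t)&=W(t);\\
\mu\ne0:&\qquad T_nx=\big(x\cdot e/n,\ x\cdot e^\perp/\sqrt n\big), & X(t)&=\big(|\mu|t,\ W(t)\cdot e^\perp\big).
\end{aligned}$$
In both cases $|T_nx|\le|x|/\sqrt n$ and $|T_nB(nt)-X(t)|\le|W(t)|/\sqrt n$. Therefore
$$\delta_n:=\sup_{t\le1}|T_nS_{\lfloor nt\rfloor}-X(t)|\le\frac{\Delta_n+\sup_{t\le1}|W(t)|}{\sqrt n}\longrightarrow0\quad\text{in }L^2 .$$

Let $K=\operatorname{hull}X[0,1]$. Its law does not depend on $n$: it is that of $\Sigma^{1/2}H$ if $\mu=0$, and that of $\operatorname{diag}(|\mu|,\sigma_\perp)\tilde H$ if $\mu\ne0$.

The closed $\delta_n$-neighbourhood of a convex set is convex. So each of the hulls $T_nH_n$ and $K$ lies in the closed $\delta_n$-neighbourhood of the other, and $T_nH_n\Rightarrow K$. This is (a), once we divide the two coordinates by $|\mu|$ and $\sigma_\perp$ in the case with drift.

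**(b)** By continuity, the perimeter and area of $T_nH_n$ converge in law to those of $K$. This gives the three limits in distribution. For the means and variances, it remains to show that the squares of this perimeter and area are uniformly integrable.

Let $D_n=\operatorname{diam}T_nH_n$. Then $D_n^2\le2(\operatorname{diam}K)^2+8\delta_n^2$. The first term is integrable with a fixed law, and the second tends to $0$ in $L^1$. So $(D_n^2)$ is uniformly integrable.

The perimeter is at most $2\pi D_n$, so its square is uniformly integrable. The square of the area is uniformly integrable by Lemma 2, applied to $x_k=T_nS_k$.

**(c)** The hull of a path contains the triangle spanned by its positions at times $0$, $\frac12$ and $1$. Hence
$$\ell_\Sigma\ge2|\Sigma^{1/2}b(1)|,\qquad a\ge\tfrac12\big|\det\big(b(\tfrac12),\,b(1)-b(\tfrac12)\big)\big|,\qquad \tilde a\ge\tfrac12\big|w(\tfrac12)-\tfrac12w(1)\big|.\tag{3}$$
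The right-hand sides are unbounded random variables (the first when $\Sigma\neq0$). So the left-hand sides are not almost surely constant, and have positive variance. Being also nonnegative, they are not Gaussian. $\square$

## 4. Proof of (d)

We use two standard consequences of the reflection principle.

- The maximum of $w$ on $[0,1]$ has the law of $|w(1)|$.
- Suppose a line passes at heights $\alpha,\alpha'>0$ above the two endpoints of a Brownian bridge of duration $T$. Then the bridge crosses the line with probability $\exp(-2\alpha\alpha'/T)$.

Put $u_\theta=(\cos\theta,\sin\theta)$. By the formulas of Cauchy and Blaschke, a compact convex set with support function $h(\theta)=\max_x x\cdot u_\theta$ has perimeter $\int_0^{2\pi}h\,d\theta$ and area $\frac12\int_0^{2\pi}(h^2-h'^2)\,d\theta$. The first two computations below are the classical ones.

**The mean of $\ell_\Sigma$.** For the set $\Sigma^{1/2}H$, reflection gives $\mathbb Eh(\theta)=\mathbb E|u_\theta\cdot\Sigma^{1/2}b(1)|$. Now integrate, using $\int_0^{2\pi}|u_\theta\cdot y|\,d\theta=4|y|$.

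**The mean of $a$.** For the set $H$, reflection gives $\mathbb Eh(\theta)^2=1$. Let $\tau$ be the almost surely unique time at which $u_\theta\cdot b$ is maximal on $[0,1]$. By time reversal, $\mathbb E\tau=\frac12$.

We have $h(\phi)\ge u_\phi\cdot b(\tau)$, with equality at $\phi=\theta$. So $h'(\theta)=u_\theta^\perp\cdot b(\tau)$ wherever the derivative exists. The Brownian motion $u_\theta^\perp\cdot b$ is independent of $\tau$, so $\mathbb E(u_\theta^\perp\cdot b(\tau))^2=\mathbb E\tau=\frac12$. Thus $\mathbb Ea=\pi(1-\frac12)=\pi/2$.

**The mean of $\tilde a$.** Shears preserve area, so we may replace $w$ by the bridge $\beta(t)=w(t)-tw(1)$. Let $C$ be the least concave majorant of $\beta$. By symmetry, $\mathbb E\tilde a=\int_0^1 2\,\mathbb EC(t)\,dt$.

Fix $t\in(0,1)$, put $v=t(1-t)$, condition on $\beta(t)=z$, and take $y>\max(z,0)$. Let $P$ and $Q$ be the least heights such that the segments from $(0,P)$ to $(t,y)$ and from $(t,y)$ to $(1,Q)$ lie above the graph of $\beta$. We have $C(t)\le y$ exactly when some line through $(t,y)$ lies above the whole graph, that is, when $(1-t)P+tQ\le y$.

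The parts of $\beta$ before and after $t$ are independent bridges. By the crossing formula, $(1-t)P$ and $tQ$ are independent exponential variables, each with mean $v/(2(y-z))$. Their sum has the law of $v\chi_4^2/(4(y-z))$, where $\chi_k^2$ is a chi-squared variable with $k$ degrees of freedom. Therefore
$$\mathbb P\big(C(t)\le y\mid\beta(t)=z\big)=\mathbb P\big(z^2+v\chi_4^2\le(2y-z)^2\big).$$
Since $\beta(t)\sim N(0,v)$, it follows that $2C(t)-\beta(t)$ has the law of $\sqrt v\,\chi_5$. (For Brownian motion on the half-line this identity is known; see Ouaki and Pitman [8], and the densities computed by Carolan and Dykstra [2].) Hence
$$\mathbb E\tilde a=\mathbb E\chi_5\int_0^1\sqrt{t(1-t)}\,dt=\frac83\sqrt{\frac2\pi}\cdot\frac\pi8=\frac{\sqrt{2\pi}}3.\qquad\square$$

## 5. Remarks

**The moment assumption is optimal.** Since $L_n\ge2|Z_1|$, the perimeter has finite variance only if $\mathbb E|Z|^2<\infty$. For $n\ge2$ we have $A_n\ge\frac12|\det(Z_1,Z_2)|$. Suppose $\mathbb EA_n^2<\infty$ and the walk is not confined to a line. By Fubini's theorem, $\mathbb E\det(Z,z)^2<\infty$ for two linearly independent vectors $z$. So again $\mathbb E|Z|^2<\infty$.

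**Numerical bounds.** Wade and Xu prove (c) through explicit lower bounds [11, Proposition 3.7]. These also follow from (3) and (d).

With $N$ standard normal, the first right-hand side in (3) is at least $\sqrt{2\operatorname{tr}\Sigma}\,|N|$, by projection on the principal axis of $\Sigma$. The second is exponential with mean $\frac14$, and the third has the law of $|N|/4$. Also $\mathbb E\ell_\Sigma\le4\sqrt{\operatorname{tr}\Sigma}$. Chebyshev's inequality, $\operatorname{Var}F\ge(x-\mathbb EF)^2\,\mathbb P(F\ge x)$ for $x\ge\mathbb EF$, now gives the following lower bounds on $\operatorname{Var}F$.

| $F$ | $x$ | Bound here | Bound in [11] |
|---|---|---|---|
| $\ell_\Sigma$ | $4\sqrt{2\operatorname{tr}\Sigma}$ | $1.7\times10^{-4}\operatorname{tr}\Sigma$ | $1.37\times10^{-4}\operatorname{tr}\Sigma$ |
| $\ell_I$ | $6$ | $10^{-2}$ | $2.65\times10^{-3}$ |
| $a$ | $2$ | $6\times10^{-5}$ | $8.15\times10^{-7}$ |
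| $\tilde a$ | $1$ | $1.7\times10^{-6}$ | $1.44\times10^{-6}$ |

The numerical upper bounds in that proposition play no part in the theorem, and we do not revisit them.
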